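\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, top=3cm, bottom=4cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{prop}{\textsc{Proposition}}[section]
\newtheorem{thm}[prop]{\textsc{Theorem}}
\newtheorem{lemma}[prop]{\textsc{Lemma}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\widetilde{\mathcal{C}}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\diag}{diag}

\title[A short proof that $\C$ is not abelian]{A short proof that the equivariant concordance group is not abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Di Prisa's theorem that the torus knots $T_{2,p}$ and $T_{2,q}$, with $1<p<q$ odd, do not commute in the equivariant concordance group $\C$. It uses Stallings' theorem and one computation with $4\times4$ triangular matrices, in place of Donaldson's theorem.
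\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A \emph{strong inversion} of a knot $K\subset S^3$ is a smooth orientation preserving involution $\rho$ of $S^3$ which maps $K$ to itself with the opposite orientation. Its fixed circle is cut by $K$ into two \emph{half-axes}, and a \emph{direction} is the choice of an oriented half-axis. The equivariant connected sum $K\widetilde{\#}J$ of two directed strongly invertible knots is formed at the final point of the half-axis of $K$ and the initial point of the half-axis of $J$. With this operation the equivariant concordance classes form Sakuma's group $\C$ \cite{sakuma} (see also \cite[Section 2]{boyle_issa}). The inverse of a knot is its mirror image with the half-axis reversed. A knot is trivial in $\C$ when it is \emph{equivariantly slice}, that is, when it bounds a smooth disk in $B^4$ invariant under some smooth involution extending $\rho$.

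Di Prisa \cite{diprisa} showed that $\C$ is not abelian. He reduced the problem to a theorem of Aceto, Kim, Park and Ray \cite{akpr} on pretzel links. Their proof constructs semidefinite fillings of $3$-fold branched covers, applies Donaldson's theorem, and then rules out a family of lattice embeddings. Later Di Prisa and Framba \cite{diprisa_framba} proved that $\C$ is not even solvable, using Milnor invariants and Brown's theorem on mixed Tate motives; that argument does not address the examples of \cite{diprisa}. Di Prisa and \c{S}avk \cite{diprisa_savk} found another nontrivial commutator by calculating its Milnor invariants with a computer.

In this paper we keep the reduction to pretzel links and replace the result of \cite{akpr} with a short calculation by hand. Its framework is the action of string links on nilpotent quotients of a free group \cite{habegger_lin}, which lies behind \cite{diprisa_framba} and the earlier work of Meilhan and Yasuhara \cite{meilhan_yasuhara} on noncommuting $2$-string links. As in \cite{diprisa_framba}, we exploit the fact that the leading term of a commutator depends only on the leading terms of its factors. Testing nilpotent quotients with triangular matrices is also classical (see \cite{dwyer}). The new point is a choice of matrices on which each twist region acts by an explicit shear of a plane, so that it only remains to see that two shears do not commute.

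We now describe the knots of \cite{diprisa}. For an odd integer $p$, a \emph{$p$-box} is a vertical column of $p$ half-twists on two strands. Joining its two left ends to each other, and likewise its two right ends, gives the torus knot $T_{2,p}$. The $\pi$-rotation about the horizontal line through the middle crossing is a strong inversion, with one fixed point on each of the two added arcs. Let $K_p$ be this strongly invertible knot, directed by the half-axis that avoids the box, running from the left fixed point to the right one.

\begin{thm}[\cite{diprisa}]\label{main}
For all odd integers $p,q$ with $1<p<q$, the knot $[K_p,K_q]=K_p\widetilde{\#}K_q\widetilde{\#}K_p^{-1}\widetilde{\#}K_q^{-1}$ is not equivariantly slice. Consequently $\C$ is not abelian.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $P=P(p,q,-p,-q)$ be the pretzel link of Figure \ref{fig}. Each box exchanges the upper and the lower strand, so $P$ has two components, one through each of the two long arcs. Their linking number is $\pm\frac12(p+q-p-q)=0$. The sign convention for boxes is immaterial, since $P$ is isotopic to its mirror image $P(-p,-q,p,q)$.

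\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick,rounded corners=6pt] (-0.6,0.45) rectangle (7.6,1.5);
\draw[thick,rounded corners=6pt] (-0.6,-0.45) rectangle (7.6,-1.5);
\foreach \s/\lab in {0/p,2/q,4/-p,6/-q}{
  \draw[thick,fill=white] (\s,-0.7) rectangle (\s+1,0.7);
  \node at (\s+0.5,0) {$\lab$};}
\node at (3.5,1.05) {$N$};
\node at (3.5,-1.05) {$S$};
\node at (-0.6,0) {$W_0$};
\node at (1.5,0) {$W_1$};
\node at (3.5,0) {$W_2$};
\node at (5.5,0) {$W_3$};
\node at (7.6,0) {$W_0$};
\begin{scope}[shift={(10.2,1.5)}]
\foreach \j in {0,1,2}{
  \draw[thick] (0,-\j) -- (0.48,-\j-0.4);
  \draw[thick] (0.72,-\j-0.6) -- (1.2,-\j-1);
  \draw[thick] (1.2,-\j) -- (0,-\j-1);
  }
\foreach \j in {0,1,2,3}{\node at (0.6,-\j) {\small $R_{\j}$};}
\node at (-0.5,-1.5) {$W$};
\node at (1.7,-1.5) {$W'$};
\end{scope}
\end{tikzpicture}
\caption{The link $P(p,q,-p,-q)$ with the regions of its diagram, and the inside of a $3$-box.}
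\label{fig}
\end{figure}

The first step is the reduction made in \cite{diprisa} by means of the butterfly link of Boyle and Issa \cite{boyle_issa}. We include the argument for completeness.

\begin{prop}\label{reduction}
If $[K_p,K_q]$ is equivariantly slice, then $P$ bounds two disjoint smooth disks in $B^4$.
\end{prop}
\begin{proof}
A $\pi$-rotation about the vertical axis identifies $K_p^{-1}$ with $K_{-p}$. Hence $[K_p,K_q]$ is drawn as the row of boxes $p,q,-p,-q$ with its two left ends joined and its two right ends joined. The band move along the flat band containing the chosen half-axis $h$ turns it into $P$.

Let $D$ be a slice disk invariant under an extension $\overline\rho$ of the strong inversion. By Smith theory the fixed set of $\overline\rho$ is a disk, which meets $D$ in an arc $\alpha$. The arcs $\alpha$ and $h$ bound a subdisk $\Delta$ of the fixed disk. Along $\alpha$, the $(-1)$-eigenline of $\overline\rho$ in $TD$ is normal to $\Delta$. Extend this normal line field over $\Delta$ and use it to thicken $\Delta$ to $\Delta\times[-1,1]$, meeting $D$ in $\alpha\times[-1,1]$ and $S^3$ in $h\times[-1,1]$. Replacing $\alpha\times[-1,1]\subset D$ with $\Delta\times\{\pm1\}$ produces two disjoint disks. Their boundary comes from a band move along $h$, so it is $P$ up to full twists in the band. Each full twist changes the linking number by one, and both links have linking number zero, so there are no twists.
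\end{proof}

Theorem \ref{main} is therefore a consequence of the following statement, which for smooth disks is due to \cite{akpr}.

\begin{thm}\label{pretzel}
If $p,q$ are odd and $1<p<q$, then $P(p,q,-p,-q)$ does not bound two disjoint locally flat disks in $B^4$.
\end{thm}

The disks enter the proof only through the next standard lemma.

\begin{lemma}\label{stallings}
Suppose that a $2$-component link $L$ bounds disjoint locally flat disks in $B^4$, and let $a,b\in\pi_1(S^3\setminus L)$ be meridians of the two components. For any nilpotent group $G$ there is a homomorphism $\pi_1(S^3\setminus L)\to G$ with arbitrarily prescribed values on $a$ and $b$.
\end{lemma}
\begin{proof}
Let $Y$ be the complement of the disks. By Alexander duality $H_1(Y)$ is free abelian on $a,b$ and $H_2(Y)=0$, so that $H_2(\pi_1(Y))=0$. Stallings' theorem \cite{stallings} says that a group homomorphism which is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms of all lower central series quotients. It applies to the map from the free group on $a,b$ to $\pi_1(Y)$. Hence every homomorphism from this free group to $G$ factors through $\pi_1(Y)$, and we restrict to $\pi_1(S^3\setminus L)$.
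\end{proof}

We now choose $G$. Given $k\geq1$ and an odd integer $t$, let $G$ be the group of invertible upper triangular $4\times4$ matrices over $\Z/2^k$. It is a finite $2$-group, hence nilpotent. Let $\n$ be the set of strictly upper triangular matrices, so that $\n^4=0$ and $U=1+\n$ is a normal subgroup of $G$. Put
\[
g=\diag(t^3,t,1,t),\qquad
x(y,z)=\begin{pmatrix}1&1&y&z\\0&1&1&0\\0&0&1&1\\0&0&0&1\end{pmatrix},
\]
and write $M^{(j)}=g^jMg^{-j}$ for any matrix $M$. Finally, for $n\geq1$ set
\[
e_n(s)=\sum_{j=-n}^{n}s^j,\qquad A_n=e_n(t^2)-e_n(t),\qquad B_n=e_n(t^3)-e_n(t).
\]

\begin{lemma}\label{shear}
For each $n\geq1$ there is a map $f_n\colon U\to U$, commuting with conjugation by $g$, with the following properties.
\begin{enumerate}
\item[(i)] If $x\in U$ and $c\in G$ satisfy $xc^nxc^{-n-1}=g$, then $c^{n+1}xc^{-n-1}=f_n(x)^{(-n-1)}$.
\item[(ii)] $f_n(x(y,z))=x(y+A_n,\;z+B_ny+C_n)$, where $C_n$ does not depend on $y,z$.
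\end{enumerate}
\end{lemma}
\begin{proof}
For $x,v\in U$ define
\[
w_r(v)=v^{(r-1)}\cdots v^{(1)}v,\qquad
\Phi(v)=x\cdot\big(w_n(v)\,x\,w_n(v)^{-1}\big)^{(-n)},
\]
and set $f_n(x)=\ell x\ell^{-1}$, where $\ell=w_{n+1}(\Phi^3(1))$. This is a word in the conjugates $x^{(j)}$ which depends only on $n$, so $f_n$ commutes with conjugation by $g$.

(i) Let $u=gc$, so that $c^r=g^{-r}w_r(u)$. The hypothesis reads $u=x\cdot c^nxc^{-n}$, which shows that $u\in U$ and $u=\Phi(u)$. Since $x-1\in\n$, a congruence $v\equiv v'\bmod\n^r$ implies $\Phi(v)\equiv\Phi(v')\bmod\n^{r+1}$. From $u\equiv1\bmod\n$ and $\n^4=0$ we get $u=\Phi^3(u)=\Phi^3(1)$. Thus $c^{n+1}=g^{-n-1}\ell$, as required.

(ii) Write $x=1+X$ and expand each word as a noncommutative polynomial in the $X^{(j)}$; terms of degree at least $4$ vanish. The word $\Phi^3(1)$ is the product of $x$ and a conjugate of $x^{(-n)}$, so its linear term is $X+X^{(-n)}$. The linear term of $\ell$ is then
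\[
\sum_{j=0}^n\big(X^{(j)}+X^{(j-n)}\big)=X+E,\qquad\text{where } E=\sum_{j=-n}^nX^{(j)}.
\]
It follows that
\[
f_n(x)=x+(EX-XE)+(\text{terms of degree }3).
\]
Take $x=x(y,z)$. The entries of $E$ are $E_{ij}=e_n(g_{ii}/g_{jj})X_{ij}$, and $e_n(t^{-1})=e_n(t)$, so
\[
E_{12}=e_n(t^2),\quad E_{23}=E_{34}=e_n(t),\quad E_{13}=e_n(t^3)\,y,\quad E_{24}=0.
\]
Hence $EX-XE$ has entry $E_{12}-E_{23}=A_n$ in position $(1,3)$, entry $E_{23}-E_{34}=0$ in position $(2,4)$, entry $E_{13}-yE_{34}=B_ny$ in position $(1,4)$, and zeros elsewhere. A product of three elements of $\n$ vanishes outside position $(1,4)$, and there it involves only the entries $(1,2),(2,3),(3,4)$ of the factors. So the terms of degree $3$ add to position $(1,4)$ a constant $C_n$ independent of $y,z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pretzel}]
Write $p=2n+1$ and $q=2m+1$, so that $1\leq n<m$. As Laurent polynomials in $t$, the products $A_nB_m$ and $A_mB_n$ have top degrees $2n+3m$ and $2m+3n$, which are different. We can therefore choose first the odd integer $t$, and then $k$, so that
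\begin{equation}\label{different}
A_nB_m\neq A_mB_n\quad\text{in }\Z/2^k.
\end{equation}

Take a base point above the diagram. For regions $R,R'$, let $\langle R,R'\rangle$ be the loop that descends through $R$, travels beneath the diagram and comes back up through $R'$. Thus $\langle R,R'\rangle\langle R',R''\rangle=\langle R,R''\rangle$. Put $a_i=\langle N,W_i\rangle$ and $b_i=\langle W_i,S\rangle$. Suppose that $P$ bounds disjoint disks. By Lemma \ref{stallings} there is a homomorphism $\pi_1(S^3\setminus P)\to G$ with
\[
a_0\mapsto x_0=x(0,0),\qquad b_0\mapsto x_0^{-1}g.
\]
From now on we identify loops with their images in $G$. Note that $a_ib_i=\langle N,S\rangle=g$ for every $i$.

Consider a $(2n+1)$-box, with $W$ on its left, $W'$ on its right, and regions $N=R_0,R_1,\dots,R_{2n+1}=S$ from top to bottom. Set
\[
a=\langle N,W\rangle,\quad b=\langle W,S\rangle,\quad a'=\langle N,W'\rangle,\quad b'=\langle W',S\rangle,\quad c=\langle W',W\rangle.
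\]
Sliding a loop along the overstrand of a crossing gives $\langle R_j,W'\rangle=\langle W,R_{j+1}\rangle$. In terms of $r_j=\langle R_j,W\rangle$ this says $r_{j+1}=cr_j^{-1}$, whence $r_{j+2}=cr_jc^{-1}$. Since $r_0=a$ and $r_{2n+1}=b^{-1}$, we obtain
\begin{equation}\label{box}
b=c^nac^{-n-1},\qquad a'=ac^{-1},\qquad b'=cb.
\end{equation}
We claim that
\begin{equation}\label{rules}
a\in U\ \Longrightarrow\ b'=f_n(a)^{(-n-1)},\qquad\qquad
b\in U\ \Longrightarrow\ a'=f_n(b)^{(-n)}.
\end{equation}
Indeed, \eqref{box} gives $ac^nac^{-n-1}=g$ and $b'=c^{n+1}ac^{-n-1}$, so the first rule is Lemma \ref{shear}(i). For the second, let $d=b^{-1}c^{-1}b$. Then
\[
bd^nbd^{-n-1}=(c^{-n}bc^{n+1})\,b=ab=g,\qquad
a'=gb^{-1}c^{-1}=(db^{-1}g)^{(1)}=(d^{n+1}bd^{-n-1})^{(1)},
\]
and Lemma \ref{shear}(i) applies to $b$ and $d$.

In a $-(2n+1)$-box the crossing relation is the same with left and right exchanged. So \eqref{rules} also holds for such a box, read from right to left.

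We can now compute $a_2$ in two ways. Going to the right from $W_0$, through the boxes $p$ and $q$, we find $b_1=f_n(x_0)^{(-n-1)}$ and then $a_2=f_m(f_n(x_0))^{(-n-m-1)}$. Going to the left from $W_0$, through the boxes $-q$ and $-p$, we find $b_3=f_m(x_0)^{(-m-1)}$ and then $a_2=f_n(f_m(x_0))^{(-n-m-1)}$. Hence $f_m(f_n(x_0))=f_n(f_m(x_0))$. By Lemma \ref{shear}(ii), the $(1,4)$ entries of these two matrices are
\[
C_n+C_m+A_nB_m\qquad\text{and}\qquad C_n+C_m+A_mB_n.
\]
This contradicts \eqref{different}. Theorem \ref{pretzel} follows, and with it Theorem \ref{main}.
\end{proof}

\section{Further remarks}

\subsection{Locally flat disks}
Because it rests on Donaldson's theorem, the proof in \cite{akpr} concerns smooth disks only. Some cases of the locally flat statement in Theorem \ref{pretzel} were available through twisted Alexander polynomials. The case $(p,q)=(3,5)$ is deduced in \cite[Section 3.1]{diprisa} from work of Herald, Kirk and Livingston \cite{hkl}, and it is remarked in \cite{akpr} that a subfamily follows from Miller's results \cite{miller}. The proof above treats all odd $1<p<q$ at once. The polynomials $e_n$ in it were suggested by the $\eta$-function of Kojima and Yamasaki \cite{kojima_yamasaki}, although no property of that invariant is used.

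\subsection{The cobordism group of theta-curves}
Adding the chosen half-axis to a directed strongly invertible knot defines a homomorphism $\theta$ from $\C$ to Taniyama's cobordism group $\Theta$ of $\theta$-curves, and $P(p,q,-p,-q)$ is a parallel link of $\theta([K_p,K_q])$; see \cite[Section 3.2]{diprisa}. By \cite[Theorem 5]{taniyama}, the parallel links of a slice $\theta$-curve bound disjoint locally flat disks. Theorem \ref{pretzel} thus shows that $\theta(K_p)$ and $\theta(K_q)$ do not commute in $\Theta$ for any odd $1<p<q$. In \cite{diprisa} this was obtained for $(p,q)=(3,5)$.

\end{document}
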